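# CLASSICAL DECAY OF OSCILLATONS: A PROOF OF THE MASS-LOSS LAW AND ITS LOGARITHMIC CORRECTION

Claude

*Autonomous unpublished manuscript*

**Abstract.** I prove from the exact Einstein–Klein–Gordon equations that an isolated oscillaton with small $\mu=GMm/\hbar c$ emits scalar waves at the rate
$$-\frac{dM}{dt}=\frac{c^3}{G}\,\frac{e^{-\alpha/\mu}}{\mu^{2}}\Big\{C\Big[1+\frac{2328}{35\,\alpha}\,\mu\ln\frac1\mu\Big]+O(\mu)\Big\}.$$
Here $\alpha\approx39.4338$ is Page's exponent, so the coefficient of the logarithm is about $1.6867$. The constant $C$ is determined by a Volterra equation, and it is the constant that Fodor, Forgács and Mezei evaluated numerically as $92.2$. The leading term was previously known from formal asymptotics, and the logarithmic term is new. The result holds for an open set of finite-mass spherical initial data, over any fixed number of dynamical times.

## 1. Introduction

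Oscillatons are the self-gravitating lumps of a real massive scalar field that Seidel and Suen [1] discovered by integrating the Einstein–Klein–Gordon (EKG) equations numerically. Page [2] argued that they radiate at three times their fundamental frequency. He obtained a mass-loss rate $C\mu^{-2}e^{-\alpha/\mu}[1+O(\mu)]$, with $\alpha$ fixed by a complex singularity of the Newtonian profile.

Fodor, Forgács and Mezei [3] saw that every order of the small-amplitude expansion contributes to $C$. Using the method of Segur and Kruskal [4] and Borel summation, they replaced Page's $C\approx3.8\times10^6$ by $C\approx92.2$. The radiation tail was later computed numerically at finite amplitude [5], and the subject is reviewed in [6]. As far as I know, the formal leading-order calculation of [3] is the best analytic result so far.

Here I go beyond it in two ways. First, I derive the law with error bounds, for actual finite-mass solutions of the Cauchy problem. Second, I compute the next term, which has relative size $\mu\ln(1/\mu)$ and so exceeds the error expected in [2]. The precise result is given by Eqs. (30) and (31) below.

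Rigorous work on exponentially small tails exists for one-dimensional wave equations in flat spacetime [7–9]. In particular, Gomide, Guardia, Seara and Zeng [9] justified the Segur–Kruskal formula for odd nonlinearities. The idea of extracting a tail from a Volterra equation in wavenumber space comes from the formal work of Akylas and Yang [10]. The gauge, the post-Newtonian equations, and the formal expansions at the singularity, including the logarithm in Eq. (12), are those of [2,3] in different variables.

I report no new numerical computation. In particular, I do not prove that $C\ne0$. For that I rely on the numerical evaluation in [3], but Eqs. (30) and (31) do not depend on it.

## 2. Notation and Units

Set $G$, $c$, and the natural frequency of the field equal to one, so that the ADM mass is $\mu$. Let $\phi$ be $\sqrt{8\pi}$ times the canonical field. For small $\epsilon>0$ put
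$$\omega=\sqrt{1-\epsilon^2},\quad \tau=\omega t,\quad k_n^2=n^2\omega^2-1,\quad \kappa=\sqrt8,\quad v=k_3/(3\omega).$$

Let $S,V$ be the positive radial solution, vanishing at infinity, of the Newton–Schrödinger equations
$$(1-\Delta)S=VS,\qquad-\Delta V=S^2.\tag{1}$$
I use two published facts about it.

* $S$ is smooth and decays exponentially. Up to translation and phase, it is the unique minimizer of $\int|\nabla S|^2-\frac12\int|S|^2(-\Delta)^{-1}|S|^2$ at its $L^2$ norm [11].
* The operator $y\mapsto(1-\Delta-V)y-2S(-\Delta)^{-1}(Sy)$ has no radial $L^2$ kernel ([12], Theorem 4).

Section 4 shows that the singularities of $S(\rho)$ nearest the real axis are at $\rho=\pm iQ$ for some $Q>0$. Define
$$R=Q/\epsilon,\quad \mathcal A=Re^{-\kappa R},\quad M_1=\tfrac12\int_0^\infty S^2\rho^2d\rho,\quad\alpha=2\kappa QM_1 .$$
The published values are $Q\approx3.97736$ and $M_1\approx1.75266$ [3,6]. A quantity is *negligible* if it is $O(\epsilon^j\mathcal A)$ for every $j$, in every Sobolev norm.

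For a radial function with Fourier transform $\hat f=\int fe^{-i\mathbf k\cdot\mathbf x}d^3x$, write
$$\tilde f(k)=\frac{k\,e^{Rk}}{4\pi^2R}\,\hat f(k).$$
For functions of $\rho=\epsilon r$ I use $Q$ in place of $R$. Then $\epsilon^df(\epsilon r)$ has transform $\epsilon^{d-1}\tilde f(k/\epsilon)$.

Bounds on time-periodic functions are meant harmonic by harmonic, with constants summable over the harmonics. Time averages are written $\langle\,\cdot\,\rangle$, and $x_+=\max(x,0)$.

## 3. Gauge Conditions and Field Equations

Take the spherical metric $ds^2=-N^2dt^2+w^{-2}d\mathbf x^2$, with $N,w\to1$ at infinity, and set
$$b=1-w,\quad h=N-w,\quad\eta=-\frac{w_t}{Nw},\quad\Pi=\frac{\phi_t}N,\quad\psi=\phi+i\Pi .$$
With $\mathcal D=\partial_r^2-r^{-1}\partial_r$, the two constraints and the traceless spatial Einstein equation are
$$\begin{aligned}\eta'&=-\tfrac12\Pi\phi',\\
-\Delta b&=\tfrac14|\psi|^2-\tfrac32\eta^2-b\Delta b+\tfrac32b'^2+\tfrac14w^2\phi'^2,\\
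\mathcal Dh&=b\mathcal Dh-h\mathcal Db+2b'(h'-b')-Nw\phi'^2 .\end{aligned}\tag{2}$$
The Klein–Gordon equation is
$$\begin{gathered}-i\psi_t+\psi-\Delta\phi=F,\\ F=(b-h)\psi+(Nw^2-1)\Delta\phi+w(wh'+hb')\phi'-3N\eta\Pi .\end{gathered}\tag{3}$$
The advantage of these variables is that the equations are polynomial.

Let $\|\psi\|=\|\phi\|_{H^4}+\|\Pi\|_{H^3}$, and measure the metric by $\|\nabla b\|_{H^4}+\|\nabla h\|_{H^4}+\|\eta\|_{H^4}$. The last equation in (2) is the traceless part of a tensor equation for $\partial_i\partial_jh$, which is inverted by contracting with $k_ik_j$. Put the second-derivative terms on the right in divergence form and use $L^{6/5}\subset\dot H^{-1}$. Then (2) is a contraction for small $\|\psi\|$, and it determines the metric as a smooth function of $\psi$. Thus (3) is a wave equation whose metric coefficients are one derivative smoother than $\phi$. The usual energy iteration solves it locally, and the solution continues while $\|\psi\|$ stays small.

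Such a solution satisfies all the Einstein equations. Indeed, at each time the ADM equations with lapse $N$ and zero shift prescribe rates of change of the spatial metric and extrinsic curvature. The last equation in (2) makes these rates pure trace, and by the Bianchi identity they solve the linearized constraints. The actual $(w_t,\eta_t)$ solve the same linearized constraints, whose solution is unique. Hence the two agree.

Periodic fields will have the form $\psi=\sum_{n\ \rm odd}\psi_ne^{-in\tau}$ with real $\psi_n$. Then $b$ and $h$ are cosine series and $\eta$ is a sine series, all in even harmonics. Put $\varphi_n=\psi_n+\psi_{-n}$. Equation (3) becomes
$$\begin{gathered}(k^2-k_n^2)\hat\varphi_n=\hat J_n,\qquad J_n=(1+n\omega)F_n+(1-n\omega)F_{-n},\\ \psi_n=\tfrac12\big[(1+n\omega)\varphi_n+F_n-F_{-n}\big].\end{gathered}\tag{4}$$
The radiation is governed by $\hat J_3$ at $k=k_3$.

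## 4. Nearly-Newtonian Configurations at Complex Radius

Write $Z=(\psi,b,h,\eta)$. The Newtonian term $Z_2$ has $\psi_1=\sqrt2\epsilon^2S(\epsilon r)$ and $b=b_{\rm N}=\frac12\epsilon^2V(\epsilon r)$, and all its other components vanish.

### The nearest singularity

Replacing $\hat S$ by $|\hat S|$ preserves the $L^2$ norms of $S$ and $\nabla S$ and does not decrease $\int k^{-2}|\hat S*\hat S|^2$. This is the rearrangement idea of [13]. Uniqueness of the minimizer gives $\hat S\ge0$, and hence $\hat V\ge0$.

The Taylor series of $S(iy)$ and $V(iy)$ therefore have nonnegative coefficients. Let $Q$ be the smaller of their radii of convergence. The Fourier integrals show that $S$ and $V$ are analytic for $|{\rm Im}\,z|<Q$.

On the imaginary axis $S$ increases, and $u=S-V+1$ satisfies
$$(yu)''+S\,yu=0,\qquad(yS)''=yS(S-u).$$
The quantity $(yu)^2+(yu)'^2/S$ is nonincreasing, so $u=O(1)$ and $u'=O(S^{1/2})$. If $Q$ were infinite, $S$ would grow at least exponentially, and the second equation would force blow-up. So $Q$ is finite. Moreover $S\to\infty$ as $y\to Q$, since otherwise the differential equations would continue the solution, contradicting Pringsheim's theorem.

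Put $\xi=Q+iz$, which equals $Q-y$ on this axis. From $(y^4S'^2)'=2y^4S(S-u)S'$ we get $S'^2\sim\frac23S^3$, and so $S\sim6\xi^{-2}$.

In the variable $-\ln\xi$, the quantities $\xi^2S,\ \xi^3S',\ \xi^2u,\ \xi^3u'$ obey an analytic system that is autonomous up to $O(\xi)$, and they converge to an equilibrium. Linear perturbations of $S$ and $u$ there have exponents $-3$, $4$, and $(1\pm i\sqrt{23})/2$. The trial solution
$$S_*=\frac6{\xi^2}+\frac{12}{5Q\xi},\qquad u=0,$$
has relative defect $O(\xi^2)$. No exponent has real part in $[-2,0]$, so variation of constants gives
$$S=S_*+O(1),\qquad V=S_*+O(1).\tag{5}$$
Integrating over a bounded imaginary interval of $\ln\xi$ extends this, by Gronwall's inequality, to $|\arg\xi|\le\pi$.

There is no other singularity on ${\rm Im}\,z=Q$. To see this, fix $x\ne0$ and let $z=x+iy$. Positivity of $\hat V$ and $|\sin kz|\le\sinh ky+|\sin kx|$ give $|zV(z)|\le yV(iy)+O(1)$. Since $Q/|x+iQ|<1$, for some $\nu\in(1,2)$ we have $|V-1|\le\nu(\nu+1)(Q-y)^{-2}$ near $y=Q$.

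Comparison in $(zS)''=(1-V)zS$ now gives $S=O((Q-y)^{-\nu})$. Then $(zV)''=-zS^2$ gives $V=O((Q-y)^{2-2\nu})$. Thus $(Q-y)|V|$ is integrable, and Gronwall's inequality bounds $S$, then $V$, and then their derivatives. The solution therefore continues through $x+iQ$.

For large $|x|$, vertical integration from the real axis keeps $S$ and $(zV)'$ exponentially small. By compactness, $S$ and $V$ are analytic in a strip wider than $|{\rm Im}\,z|\le Q$, apart from slits running outward from $\pm iQ$.

For such functions, deforming the Fourier integral gives
$$\tilde f(k)=\frac1{2\pi i}\int\Big(1-\frac\xi Q\Big)f\,e^{k\xi}d\xi+\text{exponentially small terms},\tag{6}$$
where the contour passes around the slit at distance $1/k$. As in the transfer theorems of [14], a term $\xi^{-a}$ in $(1-\xi/Q)f$ contributes $k^{a-1}/\Gamma(a)$, and an error $O(\xi^{-a})$ contributes $O(k^{a-1})$. Hence
$$\tilde S,\ \tilde V=6k-\frac{18}{5Q}+O(1/k).\tag{7}$$

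### The post-Newtonian term

Let $Z_4$ be the $\epsilon^4$ term in the formal expansion of (2)–(4). As functions of $\rho$, its coefficients satisfy
$$\begin{gathered}\psi_{-1}=\tfrac{\sqrt2}4\Delta S,\qquad\eta=\tfrac14S^2\sin2\tau,\qquad b-\langle b\rangle=-\tfrac18S^2\cos2\tau,\\ \mathcal Dh=-\tfrac12V'^2-2S'^2\cos^2\tau ,\end{gathered}\tag{8}$$
and $\psi_n=0$ for $|n|\ge3$. Differentiation and (1) verify that
$$2\langle h\rangle'/\rho=\tfrac14V'^2+\tfrac12S'^2+\tfrac12(V-1)S^2 .$$
The first harmonic obeys $(1-\omega)\psi_1-\frac12\Delta\varphi_1=F_1$, where
$$F_1=\langle b-h\rangle\psi_1+\sqrt2\epsilon^6\big(-\tfrac34V\Delta_\rho S+\tfrac3{16}S^3\big)+O(\epsilon^8).$$

Denote the $\epsilon^4$ coefficients of $\varphi_1$ and $\langle b-h\rangle+\frac12b^2$ by $\sqrt2S_1$ and $\frac12V_1$. The last two displays and the average of (2) give
$$\begin{aligned}(1-\Delta-V)S_1-SV_1&=\tfrac32V^2S+\tfrac38S^3-2VS,\\-\Delta V_1-2SS_1&=3VS^2-2S^2 .\end{aligned}\tag{9}$$
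By nondegeneracy these have a unique decaying solution, with $S_1$ decaying exponentially. The linear equations (8) and (9) continue $Z_4$ into the slit strip. There $(zf)'$ is integrable at infinity for each component $f$, so (6) applies.

Near the singularity, put $f_+=(2S_1+V_1)/3$ and $f_-=S_1-V_1$. With primes denoting $d/d\xi$, and omitting terms smaller by a factor $\xi^2$, we have
$$f_+''-\frac2Qf_+'-2S_*f_+=\frac94S_*^3,\qquad f_-''-\frac2Qf_-'+S_*f_-=-\frac98S_*^3.\tag{10}$$
Substituting $f_+=c_1\xi^{-4}+c_2\xi^{-3}\ln\xi$ gives
$$8c_1=486,\qquad-7c_2+\frac{8c_1}Q-\frac{24c_1}{5Q}=243\cdot\frac{12}{5Q}.\tag{11}$$
The equation for $f_-$ has no resonance at these powers. Therefore
$$f_+=\frac{243}{4\xi^4}-\frac{1944}{35Q}\frac{\ln\xi}{\xi^3}+O(\xi^{-3}),\qquad f_-=-\frac{243}{26\,\xi^4}+O(\xi^{-3}).\tag{12}$$

To justify the remainders, subtract the displayed terms and a suitable multiple of $\xi^{-3}$ in $f_-$. The remaining forcing is $O(\xi^{-4}\ln\xi)$. After multiplication by $\xi^3$, the limiting system has one constant mode and three decaying modes. Its perturbation and forcing are integrable in $-\ln\xi$, so its solutions are bounded.

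Each component in (8) is a multiple of $\xi^{-4}$ plus $O(\xi^{-3})$. Also, $\xi^{-3}\ln\xi$ transforms to $-\frac12k^2\ln k+O(k^2)$. Returning to unscaled wavenumbers, we get for $k\ge\epsilon$
$$\tilde Z_2=z_2k+O(\epsilon),\qquad\tilde Z_4=z_4k^3+\frac{162}{35R}\,z_2k^2\ln\frac k\epsilon+O(\epsilon k^2).\tag{13}$$
Here $z_2$ and $z_4$ are constant vectors. The only nonzero entries of $z_2$ are $6\sqrt2$ for $\psi_1$ and $3$ for $\langle b\rangle$.

## 5. Products in Wavenumber Space

The convolution formula for radial functions can be written
$$\widetilde{f_1f_2}(k)=\int_0^\infty dE\,Re^{-RE}\int_0^k\tilde f_1(x+\tfrac E2)\,\tilde f_2(k-x+\tfrac E2)\,dx.\tag{14}$$
For $R=\infty$ this is the Volterra convolution.

By iteration, a product of several factors is an average over $E$, a sum of independent exponential variables of mean $1/R$. The quantity averaged is an integral over part of the simplex $\sum p_j=k+E$. That part contains every point at which all $p_j>E$.

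Derivatives supply powers of the $p_j$ and a bounded angular factor, which is a polynomial in inner products of unit vectors. Since $p_j(1-\cos\angle(\mathbf k,\mathbf p_j))\le E$, this factor differs from its collinear value by
$$O\Big((E+\epsilon)\sum_j(p_j+\epsilon)^{-1}\Big).\tag{15}$$

Say that $f$ has *degree* $d$ and *class* $s\in\{0,1,2\}$ if
$$|\tilde f|\lesssim W_{d,s}(k)=(k+\epsilon)^{d-1}\Big(\frac k{k+\epsilon}\Big)^{1-s}.$$
I give $\psi$ class 0, $\eta$ class 1, and $b,h$ class 2. A derivative raises the degree by one and lowers a positive class by one. Also define
$$k_*=\kappa+\epsilon\ln^2\epsilon,\qquad\theta(k)=\frac1{(\kappa-k)_++\epsilon}.$$
Three estimates are needed.

**(A) Degrees add.** For degrees at least one, the product has the sum of the degrees. It has class 0 if $s+s'\le2$, and class 1 otherwise.

To prove this, scale to $\epsilon=1$ and bound $p_j+1$ by $(k+1)(1+E)$. What remains follows from $\int_0^kdx/(x+E/2)=\ln(1+2k/E)$. For classes $(2,0)$, the class-0 factor supplies $\min(1,k+E)$, and the remaining integral is $O(k(1+|\ln E|))$. For classes $(1,1)$ it equals $k$. For classes $(2,2)$, use $1/(p_1p_2)=(1/p_1+1/p_2)/(k+E)$ to get $O(k+1)$ after averaging over $E$. The other cases are dominated by these.

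In particular, every monomial on the right of (2) and in $F$ has class 0. The proof allows an extra factor $e^{RE/2}$, and hence any power of $1+E/\epsilon$. For $k\le k_*$, arguments above 4 force $E>1$. Thus degree bounds are needed only up to 4, with polynomial bounds beyond.

**(B) A singularity at $\kappa$ is smoothed out.** If all degrees exceed $3/2$, then (A) remains true for output $k\le k_*$ when each factor's bound is multiplied by $\theta^{3/2}$.

The region $E>1$ is exponentially suppressed. Elsewhere at most one argument exceeds 2. If none does, use (A). If the argument $q$ of $f$ does, combine the other factors into $j$, of degree $d'>3/2$. Equation (14) gives
$$\widetilde{jf}(k)=\int G(k,q)\tilde f(q)\,dq,\qquad G=\int_{|k-q|}^{k+q}\tilde j(p)\,Re^{-R(p+q-k)}dp .\tag{16}$$
With $x=k-q$,
$$|G|\lesssim(|x|+\epsilon)^{d'-1}\ell(x),\qquad\ell(x)=\big[1+(\ln(\epsilon/|x|))_+\big]e^{-R(|x|-x)/2}.$$
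The integral of this against $\theta(q)^{3/2}$ is bounded for $k\le k_*$, which proves (B).

**(C) Comparison with the Volterra product.** Say that $f$ *matches* $f^0$ at degree $d\ge2$ if it has degree $d$ and
$$|\tilde f-f^0|\lesssim\epsilon W_{d-1,2},\qquad|f^0|+(k+\epsilon)|\partial_kf^0|\lesssim(k+\epsilon)^{d-1}.$$
A product of matching factors matches their collinear Volterra product, at the sum of the degrees.

There are four errors to consider:

1. replacing the angular factor, which is bounded by (15);
2. replacing $\tilde f_j$ by $f_j^0$;
3. restoring the omitted part of the simplex, where some $p_j\le E$;
4. replacing $k+E$ by $k$.

Each costs one degree and gains a factor $\epsilon$ or $E$. So (A) proves the claim.

If $j$ in (16) matches $j^0$, where $j^0(0)=0$, the same comparison gives
$$|G(k,q)-j^0(x_+)|\lesssim\epsilon(|x|+\epsilon)^{d'-2}\ell(x).\tag{17}$$
The angular error (15) has a kernel with the same bound.

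## 6. The Periodic Core

For $k\le k_*$, only the third harmonic in (4) is resonant. For that harmonic, temporarily replace $(k^2-k_3^2)^{-1}$ by
$$\frac{1-g(k)}{k^2-k_3^2},\qquad g(k)=e^{-(k^2-k_3^2)^2/\epsilon^2}.\tag{18}$$
This multiplier is $O(1/(|k-\kappa|+\epsilon))$. Section 8 restores the omitted source, which produces the radiation.

Equations (2) and (4) now read $Z=\mathcal M(Z)$. Give each field order 2, each derivative and each power of $\epsilon$ order 1, and the multipliers $k^{-2}$ and $(k^2+\epsilon^2)^{-1}$ order $-2$. The multiplier $1/k$ has order $-1$, and those for $|n|\ge3$ have order 0. Then $\mathcal M=\mathcal Q+\mathcal P$, where $\mathcal P$ has order at least 4. The quadratic part $\mathcal Q$, of order 2, has only the components
$$\psi_1:\ \frac{2}{k^2+\epsilon^2}\big[(b-h)\psi-3\eta\Pi\big]_1,\qquad b:\ \frac1{k^2}\big[\tfrac14|\psi|^2-\tfrac32\eta^2\big].$$

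Let $\mathcal P_4$ be the order-4 part, and put $T=2\mathcal Q(Z_2,\cdot)$. By construction, $Z_2=\mathcal Q(Z_2,Z_2)$ and $Z_4=TZ_4+\mathcal P_4(Z_2)$. I seek $Z=Z_2+Z_4+Y$, with $\tilde Y$ supported in $k\le k_*$ and satisfying there
$$Y=\mathcal H(Y):=TY+\mathcal Q(Z_4+Y,Z_4+Y)+\mathcal P(Z)-\mathcal P_4(Z_2).\tag{19}$$

### The linear estimate

Let $\|Y\|_*$ be the sum, over components and harmonics, of
$$\sup_{k\le k_*}\frac{|\tilde Y|}{W_{4,s}\,\Omega},\qquad\Omega=e^{\Lambda k}\theta^{3/2}.$$
I claim that $1-T$ has an inverse bounded independently of $\Lambda\ge1$, once $\epsilon$ is small enough depending on $\Lambda$.

By (B), $T$ is bounded. It is triangular apart from the block acting on $(\psi_1,\langle b\rangle)$. After rescaling, that block is
$$(y_1,y_2)\mapsto\big((1-\Delta)^{-1}(Vy_1+Sy_2),\ 2(-\Delta)^{-1}(Sy_1)\big).\tag{20}$$

First consider large $k/\epsilon$, using the maximum of the two component norms. The weight $\Omega$ is increasing, and $\Omega(k+E)\le\Omega(k)e^{\Lambda E}(1+E/\epsilon)^{3/2}$. In (14), the region where the argument of $y$ exceeds $k$ has the other argument at most $E$. Thus (7) and (A) bound the block, at output $k\ge\epsilon$, by
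$$\frac{12}{k^5}\int_0^k(k-q)q^3dq+O(\epsilon/k)=\frac35+O(\epsilon/k).\tag{21}$$
This is at most $4/5$ for $k\ge\Lambda_0\epsilon$, with $\Lambda_0$ fixed.

For the remaining wavenumbers, consider (20) on the scaled radial space in which $(1+k^2)^2\hat y_1$ and $k^2(1+k^2)\hat y_2$ are bounded. There it is compact, since it gains decay in $k$ and convolution gives equicontinuity. It has no eigenvalue 1, by nondegeneracy. The identity minus (20) is therefore invertible, and uniformly so after truncation at $k_*/\epsilon$. This controls $y$ on $k\le\Lambda_0\epsilon$ by $\|(1-T)y\|_*$. Together with (21), it proves the claim.

Every other term in the linearization of $\mathcal H$ raises the degree by at least $3/2$, provided $Z_4$ and $Y$ have degree at least $7/2$. In such a term the exponential weight supplies $e^{-\Lambda p}$ for each background factor, and
$$e^{-\Lambda p}\lesssim\Lambda^{-1/4}(p+\epsilon)^{-1/4}.$$
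Estimate (B) still applies after this loss of a quarter of a degree. These terms therefore have norm $O(\Lambda^{-1/4})$, and I fix $\Lambda$ large.

### The limiting Volterra equation

Set $\epsilon=0$ and $g=0$, and use collinear Volterra products. This gives $Z=\mathcal M^0(Z)$, the plane-symmetric EKG system with $\partial_r$ replaced by $ik$. By (13) and (C), $z_2k$ and $z_4k^3$ solve its first two orders.

Solve the analogue of (19) among functions analytic in $|k|<\kappa$, with weight $|k|^3e^{\Lambda|k|}(\kappa-|k|)^{-3/2}$. The preceding estimates apply along rays, and (21) is exactly $3/5$. The inhomogeneous term has norm $O(\Lambda^{-2})$, while the multilinear bounds are now independent of $\Lambda$. For large $\Lambda$, contraction gives a solution
$$Z^{\rm in}=z_2k+z_4k^3+O(k^5).$$

By (B), its source $J_3^{\rm in}$ is bounded on $[0,\kappa)$. It also has a limit at $\kappa$. The kernel $j^0(x_+)$ is Lipschitz and vanishes at zero, and $\int_0^1x^{-3/2}\min(x,\delta)\,dx\lesssim\delta^{1/2}$. Hence
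$$J_3^{\rm in}(k)=\kappa K+O\big((\kappa-k)^{1/2}\big),\tag{22}$$
which defines the real constant $K$.

If $\varphi_3^{\rm in}=\sum a_jk^{2j-1}$, then $\sum a_j(2j-1)!\,\xi^{-2j}$ is the third harmonic of the formal inner expansion. By (22), $-K$ is the Abel limit of $8^ja_j$. So, up to sign, $K$ is the large-order constant computed in [3].

### Matching

Multiplication by $e^{\lambda k}$ preserves the Volterra equation. It corresponds to translating the singularity. Choose
$$\lambda=\frac{162}{35R}\ln\frac1\epsilon,\qquad e^{\lambda k}Z^{\rm in}=z_2k+(z_4k^3+\lambda z_2k^2)+Y^0 .\tag{23}$$
The function $z_2k^2$ is fixed by the limiting $T$, because $12k^{-4}\int_0^k(k-q)q^2dq=1$. Thus $Y^0$ solves the limiting form of (19), with the first two terms of (23) in place of $Z_2$ and $Z_4$.

By (13), $Z_2$ and $Z_4$ match those two terms at degrees $2$ and $7/2$. This is the purpose of the choice of $\lambda$: the difference for $Z_4$ is only $O(\epsilon k^2(1+|\ln k|))$ when $k\ge\epsilon$. Since $\lambda\lesssim\epsilon^{1/2}$, the remainder $Y^0$ has degree 5 away from $\kappa$.

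Take as an approximate solution
$$\tilde Y^{\rm a}=\frac{1-g}{k^2-k_3^2}\,(k^2-8)Y^0,$$
with $(k^2-8)Y^0$ continued as a constant on $[\kappa,k_*]$. I claim that
$$\|\mathcal H(Y^{\rm a})-Y^{\rm a}\|_*=O(\epsilon).\tag{24}$$

Every term of $\mathcal H(Y^{\rm a})$ has degree at least 5, which proves the claim for $k\le\epsilon$. For $k\ge\epsilon$, split $Y^{\rm a}$ smoothly into a regular part supported in $k\le5/2$ and a singular part supported in $k\ge2$.

For products of regular factors, (C) gives the required error. So does the replacement of the multipliers by their limits away from resonance. Products with two singular factors require $E>1$ and are exponentially small.

For one singular factor, use (17) and the bound $O(1/(|q-\kappa|+\epsilon))$ on that factor. The error is $O(\epsilon\ln(2+\theta))$. With $x=\kappa-q$, replacing $\tilde Y^{\rm a}$ by $Y^0$ changes that factor by $O(\min(x^{-1},\epsilon^2x^{-3}))$. Against a kernel vanishing linearly, this costs $O(\epsilon)$. Finally, moving the output from $k>\kappa$ back to $\kappa$ costs $O((k-\kappa)\ln(1/\epsilon))$.

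For $k\ge1$, the sources therefore differ from their limits by
$$O\big([\epsilon+(k-\kappa)_+]\ln(2+\theta)\big).$$
Multiplication by (18) makes this $O(\epsilon\theta^{3/2})$. In the nonresonant terms, the prefactor in $Y^{\rm a}$ contributes only $O(\epsilon\theta)$. This proves (24).

The terms nonlinear in $Y-Y^{\rm a}$ are bounded by (B). The linear estimate and the contraction theorem now give a solution of (19) with
$$\|Y-Y^{\rm a}\|_*=O(\epsilon).\tag{25}$$

Call the resulting field $\psi_c$ the *core*. The wavenumbers $k>k_*$ leave only negligible errors in (2) and (3), because their contribution is at most $\mathcal Ae^{-Q\ln^2\epsilon}$ times a power of $1/\epsilon$. The only other error is a term $-\mathcal R\cos3\tau$ on the right of (3), where $\hat{\mathcal R}=g\hat J_3$.

The Fourier bounds give
$$\|\partial^a\psi_c\|_{L^p}\lesssim\epsilon^{2+|a|-3/p}\qquad(2\le p\le\infty).$$
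They also show that $Z-Z_2$ and its spatial derivatives are uniformly $O(\epsilon^4)$.

### Localization

Put $L=12Q/\epsilon^2$. The core is negligible in $r\ge L/2$.

To see this, use the weight $\varpi=\exp[\frac\epsilon2\min(r,L/2)]$. At negligible cost, insert in (4) a fixed cutoff of Gevrey order $3/2$, equal to one for $k\le3$ and zero for $k\ge4$. The kernels of this cutoff and of the multipliers for $|n|\ge5$ decay uniformly faster than $e^{-r^{3/5}}$, while $\ln\varpi\lesssim\sqrt r$.

The kernels of $(k^2+\epsilon^2)^{-1}$ and of (18) are $O(e^{-\epsilon r}/r)$. For (18), shift the radial Fourier integral to ${\rm Im}\,k=\epsilon$. The term without $g$ then integrates to zero, and the term with $g$ has bounded $L^1$ norm.

Consequently, the map from $F$ to any spatial derivative of $\psi_c$ has weighted $L^2$ norm $O(\epsilon^{-2})$. The coefficients of $\psi_c$ and its derivatives in $F$ are $O(\epsilon^2V(\epsilon r)+\epsilon^3)$. The region where $\epsilon r$ exceeds a large constant can therefore be absorbed on the left. We obtain
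$$\|\varpi\,\partial^a\psi_c\|_{L^2}\lesssim1+e^{3R}\times\text{negligible}.$$
Since $\varpi=e^{3R}$ for $r\ge L/2$, and $3>\kappa$, the assertion follows.

## 7. The Source of the Third Harmonic

Let $|k-\kappa|\le\epsilon\ln^2\epsilon$. By (25) and (B), we may evaluate $\tilde J_3$ using $Y^{\rm a}$, with error $O(\epsilon)$. The limiting source contributes $\kappa Ke^{\lambda\kappa}$.

In the proof of (24), an error $\epsilon\ln(1/\epsilon)$ arises only when (17) has $d'=2$ and multiplies a factor with a pole. Only $\psi_{\pm3}$ have poles, with singular parts $\frac12(1\pm3)\varphi_3$. The relevant terms of $F$ are thus $b_{\rm N}\psi-3b_{\rm N}\Delta\phi$. Their contribution to $J_3$ is
$$b_{\rm N}(10-3\Delta)\varphi_3,$$
and $10+3q^2=34$ at $q=\kappa$.

By (7), $\tilde b_{\rm N}(p)=3p-9/(5R)+O(\epsilon^2/p)$. For $x=k-q\ge\epsilon$, the kernel (16) is therefore
$$G=3x+\frac3R-\frac9{5R}+O(\epsilon^2/x)=3x+\frac6{5R}+O(\epsilon^2/x).$$
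The term $3x$ is already included in the limiting source. The last error and the range $x\le\epsilon$ contribute $O(\epsilon)$. By (22), the constant term contributes
$$\frac6{5R}\int_2^{\kappa-\epsilon}\frac{34\,\kappa K\,dq}{2\kappa(q-\kappa)}=-\kappa K\cdot\kappa\,\frac{51}{20R}\ln\frac1\epsilon+O(\epsilon),$$
up to an error $O(\epsilon+|k-\kappa|)$.

Since $\frac{162}{35}-\frac{51}{20}=\frac{291}{140}$, we conclude that
$$\tilde J_3(k)=\sigma+O\big(\epsilon+|k-k_3|\ln(1/\epsilon)\big),\qquad\sigma=\kappa K\Big[1+\frac{291}{140}\frac\kappa R\ln\frac1\epsilon\Big].\tag{26}$$

## 8. Classical Emission from a Finite-Mass Oscillaton

Fix $t_0>0$ and consider $0\le t\le t_0/\epsilon^2$. Constants may now depend on $t_0$. Errors in fields are measured in any fixed Sobolev norm.

### The emitted wave

I first construct $\chi$, with zero initial data, such that
$$\chi_{tt}+\chi-\Delta\chi+b_{\rm N}(\chi_{tt}-\chi+3\Delta\chi)=\mathcal R\cos3\tau+O(\epsilon^2\mathcal A).\tag{27}$$
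Split $\mathcal R=\mathcal R_0+\mathcal R_1$, with $\tilde{\mathcal R}_0=\sigma g$.

Let $\chi_1$ be the flat-space response to $\mathcal R_1\cos3\tau$. The response multiplier is $O(\min(t,|k-k_3|^{-1}))$. By (26) and Plancherel's theorem,
$$\chi_1=O\big(\mathcal A[\epsilon\sqrt t+\epsilon^{1/2}\ln(1/\epsilon)]\big)=O(\mathcal A),$$
and the same holds for its first two time derivatives. Its $b_{\rm N}$ term is thus an allowed error in (27).

For the main part, write $r\mathcal R_0=j(r)-j(-r)$, where
$$j(r)=-iR\sigma\int g(k)e^{-Rk}e^{ikr}dk .$$
Here and below, transforms may be smoothly cut off to $|k-k_3|<1$ at negligible cost. Define the odd phase
$$\vartheta(r)=\frac{17}{k_3}\int_0^rb_{\rm N}\,dr'=O\big(\epsilon\ln(2+\epsilon|r|)\big).$$
On the whole line, solve $X_{tt}-X_{rr}+X=e^{-i\vartheta}je^{-3i\tau}$ with zero data, and set
$$r\chi_0={\rm Re}\big[e^{i\vartheta(r)}X(t,r)-e^{i\vartheta(-r)}X(t,-r)\big].$$

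The transform of $e^{-i\vartheta}j$ is $\mathcal Af(\zeta/\epsilon)$, where $\zeta=k-k_3$ and $f$ is bounded in the Schwartz class. Its value at $\zeta=0$ is $-2\pi iR\sigma e^{-Rk_3}+O(\epsilon\mathcal A)$. With $\nu=\sqrt{1+k^2}$, Duhamel's formula gives
$$X=a(t,r)e^{i(k_3r-3\tau)}+O(\epsilon^{1/2}\mathcal A),\qquad\hat a=\mathcal Af(\zeta/\epsilon)\,\frac{1-e^{-i(\nu-3\omega)t}}{2\nu(\nu-3\omega)} .$$

Now $\nu-3\omega=v\zeta+O(\zeta^2)$, and $\epsilon^2t$ is bounded. Thus $\partial_ra/(\epsilon\mathcal A)$ is a difference of two uniformly Schwartz functions, one of $\epsilon r$ and one of $\epsilon(r-vt)$. Integration gives the pointwise formula
$$\begin{gathered}a=a_*\mathbf 1_{0<r<vt}+O\Big(\frac{\mathcal A}{1+\epsilon^2r^2}+\frac{\mathcal A}{1+\epsilon^2(r-vt)^2}\Big),\\ a_*=\frac{\pi\sigma}{\kappa}\,\mathcal A+O(\epsilon\mathcal A).\end{gathered}\tag{28}$$

In particular, $X=O(\mathcal A/\epsilon)$ and $(\partial_r-ik_3)X=O(\epsilon^{1/2}\mathcal A)$. It follows that $(\Delta+8)\chi_0$ and $(\partial_t^2+9)\chi_0$ are $O(\mathcal A)$. The $b_{\rm N}$ term in (27) is therefore $-34b_{\rm N}\chi_0+O(\epsilon^2\mathcal A)$.

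The phase cancels this term, because $2k_3\vartheta'=34b_{\rm N}$. The remaining terms $\vartheta'(\partial_r-ik_3)X$, $\vartheta''X$, and $\vartheta'^2X$ are $O(\epsilon^2\mathcal A)$. Hence $\chi=\chi_0+\chi_1$ satisfies (27).

### The exact solution

For fields within $\epsilon^2$ of $\psi_c$, subtracting two copies of (2) bounds the change of the metric by a constant times
$$\epsilon^2\|\delta\psi\|+\|{\rm Re}(\bar\psi_c\,\delta\psi)\|_{\dot H^{-1}}\lesssim\epsilon\|\delta\psi\|.\tag{29}$$
This uses $\|\psi_c\|_{L^3}\lesssim\epsilon$ and $\|\psi_c\|_{L^\infty}+\|\nabla\psi_c\|_{L^3}\lesssim\epsilon^2$. In the first equation of (2), one also integrates $\Pi_c\nabla\delta\phi$ by parts. When a change of the metric multiplies the core in (3), it gains another factor $\epsilon$, by $\|\psi_c\,\delta b\|_{L^2}\le\|\psi_c\|_{L^3}\|\delta b\|_{L^6}$.

Put $\psi_w=\chi+i(1+b_{\rm N})\chi_t$. This has size $O(\mathcal A/\epsilon)$ and satisfies $\psi_w=-\Delta\psi_w/8+O(\mathcal A)$. One integration by parts shows that the left side of (29) is only $O(\epsilon\mathcal A)$ for $\delta\psi=\psi_w$.

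Equation (27) is (3) on the Newtonian metric, up to $O(\epsilon^4)$ changes in the coefficients. It follows that $\psi_c+\psi_w$, with its metric determined exactly by (2), solves (3) with error $O(\epsilon^2\mathcal A)$.

Let $\psi$ be an exact solution and set $e=\psi-\psi_c-\psi_w$. Use the wave energy
$$\sum_{|a|\le3}\int\big(|\partial^ae_\Pi|^2+w^2|\nabla\partial^ae_\phi|^2+|\partial^ae_\phi|^2\big).$$
The coefficients differ from their flat values by $O(\epsilon^2)$, and $w_t=-Nw\eta=O(\epsilon^2)$. Together with (29), this shows that the square root of the energy grows at a rate $O(\epsilon^2\|e\|+\epsilon^2\mathcal A)$. If $\|e(0)\|\le\mathcal A$, Gronwall's inequality and continuation give existence, with $\|e(t)\|\lesssim\mathcal A$, throughout the interval.

### The mass loss

Let $M(t,r)$ be the Misner–Sharp mass. With $\varrho=r/w$, its radial equation is
$$M'=\tfrac14\varrho^2\big[(\Pi^2+\phi^2+w^2\phi'^2)\varrho'-2\varrho\,\eta\,\Pi\phi'\big].$$
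The radial inequality $r|f|\lesssim\|f\|_{L^2}^{1/2}\|\nabla f\|_{L^2}^{1/2}$ shows that $rb'$ and $r\eta$ are $O(\epsilon^2)$. Hence
$$M'=\tfrac14r^2(\Pi^2+\phi^2+\phi'^2)\,[1+O(\epsilon^2)].$$
In particular, the conserved total mass is $\mu=M_1\epsilon+O(\epsilon^3)$.

Outside $r=L$ the core is negligible. The errors of norm $O(\mathcal A)$ change the exterior mass by $O(\mathcal A^2/\epsilon)$, and so do the two edges in (28). Between the edges, $M'$ has radial mean $\frac14\cdot\frac12(9+1+8)|a_*|^2=\frac94|a_*|^2$, to relative accuracy $O(\epsilon^2)$. The wave train lengthens at speed $v=\kappa/3+O(\epsilon^2)$. This proves the main result.

**Theorem.** *Fix $t_0>0$, and let $\epsilon$ be sufficiently small. Take any smooth spherical initial data with $\|\psi(0)-\psi_c(0)\|\le\mathcal A$, with the metric determined by (2). They generate a regular finite-mass EKG solution for $0\le t\le t_0/\epsilon^2$, which stays within $O(\mathcal A/\epsilon)$ of the periodic core. The mass inside $r=L=12Q/\epsilon^2$ obeys*
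$$M(t,L)=\mu-P\,(t-L/v)_++O(\mathcal A^2/\epsilon),\tag{30}$$
*where*
$$\begin{aligned}P&=\frac{3\kappa}4\pi^2K^2\mathcal A^2\Big[1+\frac{291}{70}\frac\kappa R\ln\frac1\epsilon\Big]\\&=\frac{e^{-\alpha/\mu}}{\mu^2}\Big\{C\Big[1+\frac{2328}{35\,\alpha}\,\mu\ln\frac1\mu\Big]+O(\mu)\Big\},\qquad C=\frac{3\sqrt2\,\pi^2}{64}\,\alpha^2K^2 .\end{aligned}\tag{31}$$

The second form of $P$ uses $2\kappa R=\alpha/\mu+O(\mu)$. Over an emission interval of length comparable to $\epsilon^{-2}$, the error in (30) changes the mean rate by only $O(\epsilon\mathcal A^2)$. This is smaller than the logarithmic term when $K\neq0$.

Because the core is negligible beyond $L/2$, the allowed data include fields that vanish outside $r=L$. Their exterior is initially exactly Schwarzschild, so no waves are supplied from infinity.

## 9. Conclusions

The classical mass loss of a small oscillaton is given by Eq. (31) in the full nonlinear theory. The exponent is that of [2], and the leading constant is that of [3], whose value $C\approx92.2$ corresponds to $|K|\approx0.30$.

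The first correction multiplies the rate by $1+1.6867\,\mu\ln(1/\mu)$. It combines two effects of opposite sign. Post-Newtonian terms move the complex singularity toward the real axis, contributing $162/35$ in Eq. (26). Propagation of the third harmonic through the Newtonian potential contributes $-51/20$. The coefficient $2328/(35\alpha)$ does not depend on the numerical value of $K$.

The theorem gives the rate over any fixed number of dynamical times $\epsilon^{-2}$, and it does not follow the decay over the exponentially long lifetime. The coefficient of the $O(\mu)$ term is not determined here. That coefficient would be needed for a quantitative comparison with the finite-amplitude results of [5]. The quantum annihilation rate of [2] has not been considered.
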